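\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathscr G}
\newcommand{\dist}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]

\title{Chemical distance in geometric random graphs\\ beyond the ultrasmall regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider random graphs on a marked Poisson process in $\R^d$ whose degrees have power-law exponent $1+1/\gamma$ and whose edge probabilities decay like $|x-y|^{-\delta d}$. Gracar, Grauer and M\"orters showed that a large class of these graphs is ultrasmall if $\gamma>\frac{\delta}{\delta+1}$ and is not if $\gamma<\frac{\delta}{\delta+1}$. We determine what replaces ultrasmallness. Let $\sigma=\max\{1,\frac{\gamma}{1-\gamma}\}$. For $\sigma<\delta<\sigma+1$ the chemical distance in the supercritical soft Boolean model has exact order $(\log|x-y|)^{q/(q-1)}$, where $q$ solves $\sigma^q+1=\delta^q$. In the age-dependent random connection model it has order $\log|x-y|$. On the boundary $\gamma=\frac{\delta}{\delta+1}$ we prove a limit theorem on the scale $\log|x-y|/\log\log|x-y|$, with constants that differ by a factor of two between the two models. The lower bounds do not require independent edges.
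\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background}

Long edges and vertices of high degree can make the graph distance, or chemical distance, $\dist(x,y)$ in a spatial random graph much smaller than the Euclidean distance. In \emph{long-range percolation}, where $x$ and $y$ are joined with probability of order $|x-y|^{-\delta d}$, the chemical distance is at least linear if $\delta>2$, see Berger~\cite{Ber04}. If $1<\delta<2$ it is $(\log|x-y|)^{\Delta+o(1)}$ with
\begin{equation}\label{biskup}
\Delta=\frac{\log 2}{\log(2/\delta)},
\end{equation}
by a theorem of Biskup~\cite{Bis04}. Biskup and Lin~\cite{BL} removed the $o(1)$ when all nearest-neighbour edges are present. In \emph{scale-free percolation}~\cite{DHH,DW} the degrees follow a power law with exponent $\tau$. Lakis et al.~\cite{LLPS}, improving on Hao and Heydenreich~\cite{HH}, showed that \eqref{biskup} remains the correct exponent if $\tau>\delta+2$. Their bounds leave a gap for $3<\tau<\delta+2$.

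Gracar, Grauer and M\"orters~\cite{GGM} studied a class of graphs with $\tau=1+1/\gamma$ which contains the \emph{soft Boolean model} and the \emph{age-dependent random connection model}. For $\gamma>\frac{\delta}{\delta+1}$ they proved a limit theorem on the scale $\log\log|x-y|$. For $\gamma<\frac{\delta}{\delta+1}$ they showed that, with high probability,
\begin{equation}\label{old}
\dist(x,y)\ge c\,\frac{\log|x-y|}{(\log\log|x-y|)^{1+\eps}}.
\end{equation}
The boundary case is not covered. L\"uchtrath~\cite{Lue} later proved a linear lower bound for the soft Boolean model when $\delta>2$ and $\gamma<1-1/\delta$, and posed the problem of finding the power of the logarithm between the linear and the ultrasmall regime.

In this paper we solve that problem, with bounds that match up to constant factors in the whole supercritical phase. The exponent is Biskup's for $\gamma\le\frac12$. For $\gamma>\frac12$ a new exponent appears, which reflects that efficient paths are built recursively from two pieces of \emph{unequal} length. We also replace \eqref{old} by the optimal bound under the hypothesis of~\cite{GGM}, and prove a limit theorem in the boundary case.

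\subsection{Framework}

The vertices of the graph $\G$ are the points $\x=(x,t)$ of a Poisson process $\X$ of unit intensity on $\R^d\times(0,1)$. We call $x$ the location and $t$ the mark, and say that a vertex is more powerful if its mark is smaller. We write $\x\sim\y$ if two vertices are adjacent and $\x\leftrightarrow\y$ if they lie in the same component. The law of the graph given its vertex set is $\P_\X$, and $\P_{\x,\y}$ is its law when $\x,\y$ are added to the Poisson process.

Fix $\delta>1$, $\gamma\in[0,1)$ and $\alpha\in[0,1-\gamma]$. For $\x=(x,t)$ and $\y=(y,s)$ let
\[
p(\x,\y)=1\wedge\big((s\wedge t)^{\gamma}(s\vee t)^{\alpha}|x-y|^d\big)^{-\delta}.
\]
The lower bounds use only the following assumption, which is understood to hold also when points are added to $\X$.

\begin{assum}\label{A1}
There is $\kappa\ge1$ such that
\[
\P_\X\big(\x\sim\y\text{ for all }\{\x,\y\}\in I\big)\le\prod_{\{\x,\y\}\in I}\kappa\,p(\x,\y)
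\]
whenever $I$ is a finite set of pairs of vertices and no vertex belongs to more than two of them.
\end{assum}

It is weakest for $\alpha=1-\gamma$, where it is equivalent to Assumption~1.1 of~\cite{GGM}. For the upper bounds we use a stronger assumption.

\begin{assum}\label{A2}
Given the vertices, edges are present independently, with probabilities $\varphi(\x,\y)$ that are invariant under spatial translations and satisfy $\kappa^{-1}p\le\varphi\le\kappa p$.
\end{assum}

If in addition $\alpha=1-\gamma$ and $\varphi$ is a function of $(s\wedge t)^{\gamma}(s\vee t)^{1-\gamma}|x-y|^d$, then $\G$ is an \emph{age-dependent random connection model}. We call $\G$ \emph{supercritical} if it almost surely has an infinite component.

\subsection{Statement of the main results}

Put
\[
\sigma=\max\Big\{1,\frac{\gamma}{1-\gamma}\Big\},\qquad
\nu=\begin{cases}1&\text{if }\alpha=1-\gamma,\\ 2&\text{if }\alpha<1-\gamma.\end{cases}
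\]
Then $\gamma<\frac{\delta}{\delta+1}$ is equivalent to $\delta>\sigma$, and $\gamma=\frac{\delta}{\delta+1}$ to $\delta=\sigma$. The function $q\mapsto(\sigma^q+1)^{1/q}$ decreases on $(1,\infty)$ from $\sigma+1$ to $\sigma$. For $\sigma<\delta<\sigma+1$ we can therefore define
\begin{equation}\label{Delta}
\Delta=\frac{q}{q-1},\qquad\text{where $q>1$ solves}\quad \sigma^q+1=\delta^q.
\end{equation}
In all statements the marks of $\x$ and $\y$ are fixed, and `with high probability' refers to $|x-y|\to\infty$.

\begin{theorem}\label{T1}
Under Assumption~\ref{A1} there is $c>0$ such that the following bounds hold with high probability under $\P_{\x,\y}$.
\begin{itemize}
\item[(a)] If $\delta>\sigma$, then $\dist(\x,\y)\ge c\log|x-y|$.
\item[(b)] If $\sigma<\delta<\sigma+1$ and $\alpha<1-\gamma$, then $\dist(\x,\y)\ge c(\log|x-y|)^\Delta$.
\item[(c)] If $\delta=\sigma$, then $\dist(\x,\y)\ge(2\nu\gamma d-o(1))\frac{\log|x-y|}{\log\log|x-y|}$.
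\end{itemize}
\end{theorem}

The next two theorems show that all three bounds are sharp.

\begin{theorem}\label{T2}
Let $\G$ be supercritical and satisfy Assumption~\ref{A2} with $\sigma<\delta<\sigma+1$. There are $c,C>0$ such that the following holds with high probability under $\P_{\x,\y}(\,\cdot\mid\x\leftrightarrow\y)$.
\begin{itemize}
\item[(a)] If $\alpha<1-\gamma$, then
\[
c(\log|x-y|)^\Delta\le\dist(\x,\y)\le C(\log|x-y|)^\Delta.
\]
\item[(b)] If $\G$ is an age-dependent random connection model, then
\[
c\log|x-y|\le\dist(\x,\y)\le C\log|x-y|.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $\G$ satisfy Assumption~\ref{A2} with $\gamma=\frac{\delta}{\delta+1}$. Then $\G$ is supercritical and, with high probability under $\P_{\x,\y}(\,\cdot\mid\x\leftrightarrow\y)$,
\[
\dist(\x,\y)=\big(2\nu\gamma d+o(1)\big)\frac{\log|x-y|}{\log\log|x-y|}.
\]
\end{theorem}

{\bf Remarks:}
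\begin{itemize}
\item For $\gamma\le\frac12$ formula \eqref{Delta} reduces to \eqref{biskup}. In general $\Delta$ increases from $1$ to $\infty$ as $\delta$ runs from $\sigma$ to $\sigma+1$.
\item Theorem~\ref{T1}(a) is also best possible for $\delta\ge\sigma+1$, see Proposition~\ref{dense}.
\item Assumption~\ref{A2} is preserved by bond percolation. So the graphs in Theorem~\ref{T3} have percolation threshold zero. For pure power-law profiles this decides the boundary case of the dichotomy in~\cite{GLM}.
\item Assumption~\ref{A1} is preserved when $\delta$ is lowered. Hence for $\alpha<1-\gamma$ and $\delta\ge\sigma+1$ the distance exceeds every power of $\log|x-y|$. For independent edges and $\delta>\sigma+1$ it is at least linear by~\cite{Lue}. We do not determine its order on the line $\delta=\sigma+1$.
\end{itemize}

\subsection{Examples}

\subsubsection{The soft Boolean model}
Here $\x\sim\y$ if $|x-y|\le X(\x,\y)(t^{-\gamma/d}+s^{-\gamma/d})$, where the $X(\x,\y)$ are independent copies of a variable with $\P(X>r)\asymp r^{-\delta d}$ as $r\to\infty$. Assumption~\ref{A2} holds with $\alpha=0$. In the supercritical phase the distance behaves as follows, where $r=|x-y|$.
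\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$\delta<\sigma$ & $(4+o(1))\log\log r/\log(\sigma/\delta)$ & \cite{GGM}\\
$\delta=\sigma$ & $(4\gamma d+o(1))\log r/\log\log r$ & Theorem~\ref{T3}\\
$\sigma<\delta<\sigma+1$ & of order $(\log r)^\Delta$ & Theorem~\ref{T2}\\
$\delta>\sigma+1$ & at least of order $r$ & \cite{Lue}
\end{tabular}
\end{center}

\subsubsection{The age-dependent random connection model}
This model comes from~\cite{GGLM}. In the ultrasmall regime it obeys the same limit theorem as the soft Boolean model~\cite{GGM}. Our results show that this universality ends exactly at the boundary. Distances are half as long as in the soft Boolean model for $\delta=\sigma$, and of smaller order for $\sigma<\delta<\sigma+1$.

\subsubsection{Scale-free percolation}
Continuum scale-free percolation~\cite{DW} with Pareto weights and $\tau>3$ is the case $\alpha=\gamma<\frac12$. By Theorem~\ref{T2}(a), Biskup's exponent is correct for all $\tau>3$ and $1<\delta<2$. For Poisson vertices this closes the gap left in~\cite{HH,LLPS}.

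\section{Proof of the lower bounds for the chemical distance}

Throughout, $c$ and $C$ are positive constants which may change from line to line.

\paragraph{First moments with truncation.}
Counting paths overestimates a connection probability badly if parts of a path can be realised in many ways. We need to truncate such contributions at one, without independence. The following bookkeeping allows this.

A \emph{tuple} of length $k$ is a sequence $(\x_0,\dots,\x_k)$ in $\R^d\times(0,1)$. A \emph{sketch} of it is a subsequence containing both ends, in which some pairs that are consecutive in the tuple are declared to be edges. The weight of a sketch is the product of $\kappa p$ over its declared edges. A function $F$ \emph{controls} a class $\Gamma$ of tuples if there is a measurable family of sketches such that
\begin{itemize}
\item every member of $\Gamma$ has a sketch in the family, and
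\item the total weight of the sketches with ends $\x,\y$ is at most $F(\x,\y)$. Here we integrate over the interior points, and sum over their number and over the set of declared edges.
\end{itemize}
Paths are always self-avoiding. By Assumption~\ref{A1} and Mecke's equation~\cite{LP}, the $\P_{\x,\y}$-probability that some path from $\x$ to $\y$ belongs to $\Gamma$ is then at most $F(\x,\y)$. The probability that some path starting at $\x$ and avoiding $\y$ belongs to $\Gamma$ is at most $\int F(\x,\z)\,d\z$.

There are four rules. Single edges are controlled by $\kappa p$. For a union of classes, controls are added. For a concatenation, they are multiplied and integrated over the possible values of the junction points. Finally, $F$ can be replaced by $1\wedge F$, by using the sketch with no interior points and no edges wherever $F>1$.

All our controls are translation invariant. The \emph{mass} of $F$ is $\int_{\R^d}F(\x,\y)\,dy$. It is a function of the two end marks, and equals the integral over $x$. We often use
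\begin{equation}\label{mass}
\int_{\R^d}1\wedge T|y|^{-\delta d}\,dy=C\,T^{1/\delta}.
\end{equation}

\subsection{Outline of the proof}\label{outline}

We first explain \eqref{Delta} heuristically, for $\gamma\ge\frac12$. Call $\lambda=(1-\gamma)\log(1/t)$ the \emph{level} of a vertex with mark $t$. Vertices of level $\lambda$ have density about $e^{-(1+\sigma)\lambda}$ and degree about $e^{\sigma\lambda}$. Suppose that a typical vertex reaches $e^{\delta g(n)}$ vertices in $n$ steps. After $j$ steps this set is large enough to be adjacent to a vertex of level $g(j)$. That vertex is in turn adjacent to the $l$-step neighbourhoods of typical vertices in a volume $e^{\sigma g(j)+g(l)}$. This suggests
\[
\delta g(n)=\max_{j+l=n}\big(\sigma g(j)+g(l)\big).
\]
The function $g(n)=n^\eta$ with $\eta=1/\Delta=1-1/q$ is a solution, since by H\"older's inequality
\begin{equation}\label{holder}
\sigma z^\eta+(1-z)^\eta\le\delta\quad\text{on }[0,1],\qquad\text{with equality only at }z_*=(\sigma/\delta)^q\in[\tfrac12,1).
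\end{equation}

To show that no strategy is faster, we combine the truncation of marks along a path from~\cite{DMM12,GGM} with an induction that cuts a path at a long edge, as in Trapman~\cite{Tra}, Biskup~\cite{Bis11} and~\cite{LLPS}. The obstacle is that, after the cut, the second piece is explored backwards, and in that direction it need not respect the truncation. We therefore run the induction for paths that respect it from both ends, together with paths that violate it at their last vertex. A convexity inequality, Lemma~\ref{convex}, closes the induction. Parts (a) and (c) are simpler and are proved in Section~\ref{seclog}.

\subsection{The polylogarithmic regime}

Let $\sigma<\delta<\sigma+1$ and $\alpha<1-\gamma$. If $\gamma<\frac12$, replacing $(\gamma,\alpha)$ by $(\frac12,(\alpha+\gamma-\frac12)_+)$ increases $p$ and preserves both $\sigma$ and the strict inequality. So we assume $\gamma\ge\frac12$. In terms of levels, the mark distribution is $(1+\sigma)e^{-(1+\sigma)\lambda}d\lambda$, and for levels $\lambda\ge\lambda'$,
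\begin{equation}\label{plevel}
p(\x,\y)\le e^{\delta\sigma\lambda+\delta\beta\lambda'}|x-y|^{-\delta d},\qquad\text{where }\beta=\frac{\alpha}{1-\gamma}<1.
\end{equation}

\paragraph{The barrier.}
For a small $\eps\in(0,\eta)$ and a large $P$ put
\[
\xi(n)=Pn^\eps,\qquad g(n)=P^2n^\eta-\xi(n),\qquad a_*=P^{-1/(\eta-\eps)},
\]
so that $g(a_*)=0$. The correction $\xi$ will absorb all polynomial factors.

\begin{lemma}\label{barrier}
If $\eps$ is small enough, there is $c_0>0$ such that, for all large $P$,
\begin{itemize}
\item[(i)] $g'$ is positive, decreasing and log-convex on $[a_*,\infty)$;
\item[(ii)] $\sigma g(u)+g(v)\le\delta g(n)-c_0\xi(n)$ whenever $n\ge1$, $u,v\ge a_*$ and $u+v=n+a_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g'(n)=P^2\eta n^{\eta-1}\big(1-\frac\eps\eta(a_*/n)^{\eta-\eps}\big)$. Hence $n(\log g')'=\eta-1+O(\eps)$ and $n^2(\log g')''=1-\eta+O(\eps)$, uniformly in $P$ and $n\ge a_*$. This gives (i).

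Let $\psi_\theta(z)=\delta-\sigma z^\theta-(1-z)^\theta$. By \eqref{holder}, $\psi_\eta$ is nonnegative and vanishes only at $z_*$, where $\psi_\eps(z_*)<0$. By compactness there is $c_0>0$ with $P\psi_\eta-\psi_\eps\ge2c_0$ on $[0,1]$ for all large $P$. With $m=u+v\ge1$ and $z=u/m$ we get
\[
\delta g(m)-\sigma g(u)-g(v)=P^2m^\eta\psi_\eta(z)-\xi(m)\psi_\eps(z)\ge2c_0\xi(m).
\]
Now (ii) follows because $g(m)-g(n)\le P^2a_*=o(P)$ and $\xi(m)\ge\xi(n)\ge P$.
\end{proof}

For $n\ge1$ and $a_*\le b\le n$ define
\[
\delta_n=\delta-c_0\frac{\xi(n)}{g(n)},\qquad \Theta(n,b)=\delta_n\big(g(n)-g(b)\big)+(1+\sigma)g(b).
\]
On $[1,\infty)$ the ratio $\xi/g$ is decreasing and at most $1/(P-1)$. So $\delta_n$ is increasing, and $\delta_n>\delta\beta$ for large $P$.

\begin{lemma}\label{convex}
If $l\ge0$, $b\ge a_*$, $b+l\le r\le J$ and $n=J+l\ge1$, then
\begin{equation}\label{key}
(1+\sigma)\,g\big(\tfrac{J+r}2\big)-g(r)+g(b+l)\le\Theta(n,b).
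\end{equation}
\end{lemma}

\begin{proof}
Since $(\log g')'$ is negative and increasing, $g'(b+l)/g'(b)$ is nondecreasing in $b$, and $g'(\frac{J+r}2)/g'(r)$ is nondecreasing in $r\le J$. Thus $g(b+l)$ is a convex function of $g(b)$, and $g(\frac{J+r}2)$ is a convex function of $g(r)$ for $r\le J$. On the other hand, $\Theta(n,b)$ is affine in $g(b)$. It follows that
\begin{equation}\label{key0}
(1+\sigma)\,g\big(\tfrac{n+b}2\big)\le\Theta(n,b)\qquad\text{for }a_*\le b\le n,
\end{equation}
because this holds at $b=a_*$ by Lemma~\ref{barrier}(ii) and is an equality at $b=n$.

By convexity in $g(r)$ it suffices to check \eqref{key} at $r=b+l$ and at $r=J$. The first case is \eqref{key0}. The second reads $\sigma g(J)+g(b+l)\le\Theta(n,b)$. By convexity in $g(b)$ it suffices to check this at $b=a_*$, where it is Lemma~\ref{barrier}(ii), and at $b=J-l$, where it is \eqref{key0}.
\end{proof}

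\paragraph{Three classes of paths.}
The \emph{rank} of a vertex of level $\lambda$ is the real number $g^{-1}(\lambda)\ge a_*$. A tuple with ranks $a_0,\dots,a_k$ is
\begin{itemize}
\item \emph{good} if $a_i\le a_0+i$ for all $i$;
\item \emph{balanced} if both the tuple and its reversal are good;
\item a \emph{leap} if $k\ge1$ and $a_k-k>a_i-i$ for all $i<k$.
\end{itemize}
A leap is \emph{simple} if $(\x_0,\dots,\x_{k-1})$ is good. Every tuple that is not good begins with a simple leap.

\begin{prop}\label{main}
Let $P$ be large and $c_1=c_0/(4\delta)$. Consider tuples of length $k\ge1$ with first rank $a$ and last rank $b$, and write $n=a+k$.
\begin{itemize}
\item[(B)] Balanced tuples have a control $1\wedge T|x-y|^{-\delta d}$, with $T=T(a,b,k)$, of mass at most $\exp\big((1+\sigma)g(\frac{n+b}2)\big)$.
\item[(S)] Simple leaps have a control of mass at most $\exp\big(g(n)+\sigma g(b)-c_1\xi(n)\big)$.
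\item[(L)] Leaps have a control of mass at most $\exp\big(g(n)+\sigma g(b)\big)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $k$. In this proof $C$ depends only on the model. For each fixed $c>0$ and all large $P$ we have $(Pn)^C\le e^{c\xi(n)}$ for all $n\ge1$.

\emph{Step 1: good tuples.} Suppose that (B) and (L) hold for all lengths up to $k$. We claim that good tuples of length $k$ have a control of mass at most $(Pn)^Ce^{\Theta(n,b)}$.

Let $j$ be the last index maximising $a_i+i$, and put $r=a_j$, $J=a+j$ and $l=k-j$. Then $(\x_0,\dots,\x_j)$ is balanced, $(\x_k,\dots,\x_j)$ is a leap if $l\ge1$, and $b+l\le r\le J$. For $0<j<k$ the resulting mass is at most
\[
(1+\sigma)\int_{b+l}^{J}e^{(1+\sigma)g(\frac{J+r}2)}\,e^{g(b+l)+\sigma g(r)}\,e^{-(1+\sigma)g(r)}\,g'(r)\,dr\le(1+\sigma)g(n)e^{\Theta(n,b)},
\]
by Lemma~\ref{convex}. For $j=0$ and $j=k$ there is no integral, and we apply the lemma with $r=J$, or with $l=0$ and $r=b$, respectively. Summing over $j$ proves the claim.

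\emph{Step 2: two moment bounds.} From now on assume the proposition for all lengths below $k$. For $1\le j<k$, let $\mu_{a,j}(d\lambda)$ be the mass of good tuples of length $j$ with first rank $a$ and last level $\lambda$, multiplied by the mark distribution. With $u=a+j$, Step~1 gives
\[
\mu_{a,j}(d\lambda)\le(Pu)^Ce^{\delta_u(g(u)-\lambda)}\mathbf 1\{0\le\lambda\le g(u)\}\,d\lambda.
\]
Let $\mu_{a,0}$ be the unit mass at $g(a)$. Since $\delta_n>\delta\beta$ and $\delta_ng(n)$ is increasing, for $0\le j<k$ we have
\begin{equation}\label{weak}
\int e^{\delta\beta\lambda}\,d\mu_{a,j}\le(Pv)^Ce^{\delta g(v)-c_0\xi(v)},\qquad\text{where }v=a+j+1.
\end{equation}
Moreover, for $u=a+j$ and every $v\ge1$,
\begin{equation}\label{strong}
\int_{\lambda\le g(u\wedge v)}e^{\delta\sigma\lambda}\,d\mu_{a,j}\le(P(u+v))^Ce^{\delta g(u)+\delta(\sigma-1)g(u\wedge v)-c_0(\xi(u)-\xi(u\wedge v))}.
\end{equation}
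Indeed, for $j\ge1$ the bound on the integrand is largest at $\lambda=g(u\wedge v)$, and $\xi(u)g(u\wedge v)/g(u)\le\xi(u\wedge v)$. For $j=0$ the integral is $e^{\delta\sigma g(u)}$ if $u\le v$ and zero otherwise.

\emph{Step 3: proof of (B) and (S).} Take a balanced tuple or a simple leap of length $k$ from $\x$ to $\y$. In both cases its reversal and $(\x_0,\dots,\x_{k-1})$ are good. Some edge has Euclidean length at least $|x-y|/k$. Removing it leaves two pieces, possibly of length zero, which are good when read from $\x$ and from $\y$. Let $\x_i$ be the more powerful end of this edge. There are at most $2k$ choices for the edge and $i$.

Suppose first that the tuple is balanced or that $i<k$. Then $a_i\le(a+i)\wedge(b+k-i)$. Apply \eqref{plevel} to the long edge, \eqref{strong} to the piece containing $\x_i$, and \eqref{weak} to the other piece. Whichever piece contains $\x_i$, the parameters satisfy $\{u,v\}=\{a+i,b+k-i\}$. Put $m=u+v=n+b$ and note that $\xi(u\vee v)\ge\xi(m)/2$. We obtain the control $T|x-y|^{-\delta d}$ with
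\[
T\le(Pm)^C\exp\Big(\delta\big[\sigma g(u\wedge v)+g(u\vee v)\big]-\tfrac{c_0}2\xi(m)\Big).
\]
By concavity of $g$, the function $w\mapsto\sigma g(w)+g(m-w)$ increases on $[a_*,m/2]$. Hence the square bracket is at most $(1+\sigma)g(m/2)$. For a simple leap we have $a+i\le n<b$, so the bracket is at most $\sigma g(n)+g(b)\le g(n)+\sigma g(b)$.

There remains a simple leap with $i=k$. Here \eqref{plevel} and \eqref{weak} give
\[
T\le(Pn)^C\exp\big(\delta[g(n)+\sigma g(b)]-c_0\xi(n)\big).
\]
We sum over the choices, truncate at one and use \eqref{mass}. For large $P$ this gives (B) and (S).

\emph{Step 4: proof of (L).} In a leap that is not simple, let $j$ be the first index maximising $a_i-i$ over $i<k$. Then $j\ge1$, the tuple $(\x_0,\dots,\x_j)$ is a leap, and $(\x_j,\dots,\x_k)$ is a simple leap of length $l=k-j$. As $r=a_j>a+j$, concavity gives $g(a+j)-g(r)+g(r+l)\le g(n)$. These leaps therefore have mass at most
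\begin{multline*}
(1+\sigma)\sum_{j=1}^{k-1}\int_{a+j}^\infty e^{g(a+j)-g(r)+g(r+l)+\sigma g(b)-c_1\xi(r+l)}g'(r)\,dr\\
\le e^{g(n)+\sigma g(b)}\cdot(1+\sigma)P^2n\int_n^\infty e^{-c_1\xi(w)}\,dw.
\end{multline*}
For large $P$, both the factor after the dot and $e^{-c_1\xi(n)}$ are at most $\frac12$ for all $n\ge1$. Adding the simple leaps proves (L).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Fix $P$ as in the proposition. Let $N=|x-y|^d$ and $a=\lfloor c(\log N)^\Delta\rfloor$. The function $p$ is nonincreasing in the marks. So Assumption~\ref{A1} remains true if we keep the graph but assign to $\x$ and $\y$ the smaller mark of rank $a$.

A path between $\x$ and $\y$ that is not balanced begins, at one of its ends, with a simple leap avoiding the other end. By (S) this has probability at most
\[
2(1+\sigma)\sum_{k\ge1}\int_{g(a+k)}^\infty e^{g(a+k)-\lambda-c_1\xi(a+k)}\,d\lambda=2(1+\sigma)\sum_{k\ge1}e^{-c_1\xi(a+k)}\longrightarrow0.
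\]
By (B) and \eqref{mass}, a balanced path of length at most $a$ exists with probability at most $Ca\,e^{\delta(1+\sigma)g(2a)}N^{-\delta}$. Since $g(2a)\le P^2(2c)^\eta\log N$, this tends to zero if $c$ is small.
\end{proof}

\subsection{The logarithmic bound and the boundary case}\label{seclog}

For part (a) we may assume $\alpha=1-\gamma$ and then $\gamma>\frac12$, because
\[
G(s,t)=(s\wedge t)^\gamma(s\vee t)^{1-\gamma}
\]
is nonincreasing in $\gamma$. In part (c) we have $\gamma>\frac12$ automatically. Let $N$ be large. Put $M=1$ if $\delta>\sigma$, and $M=(\log N)^{1/\nu}$ if $\delta=\sigma$. A tuple is a \emph{bridge} if its interior marks exceed both end marks and the larger end mark is at least $1/N$. The next lemma uses the decomposition at the most powerful connector from~\cite{GLM,GGM}.

\begin{lemma}\label{bridge}
Bridges of length $k$ are controlled by $1\wedge(CM)^k\big(G(s,t)|x-y|^d\big)^{-\delta}$.
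\end{lemma}

\begin{proof}
We prove this with $A_k=C_kM^{(k-\nu)_+}$ in place of $(CM)^k$, where $C_1=\kappa$ and $C_k=C\sum_{j=1}^{k-1}C_jC_{k-j}$. This suffices, as the Catalan numbers grow exponentially. For $k=1$ the claim holds even with the exponent $1-\gamma$ in $G$ replaced by $\alpha$.

Let $k\ge2$ and $s\le t$. Cutting at the most powerful interior vertex $(z,u)$ gives two bridges, of lengths $j$ and $k-j$. The mark $u$ enters their controls with exponents $b$ and $b'$, each equal to $\alpha$ for a single edge and to $1-\gamma$ otherwise. One of $|x-z|$ and $|y-z|$ is at least $|x-y|/2$. We bound the corresponding control pointwise and integrate the other by \eqref{mass}. Using $A_j^{1/\delta}\le A_j$ and $s^{-\gamma}t^{-\gamma\delta}\le s^{-\gamma\delta}t^{-\gamma}$, we obtain
\[
CA_jA_{k-j}\,|x-y|^{-\delta d}s^{-\gamma\delta}t^{-\gamma}\int_t^1\big(u^{-\delta b-b'}+u^{-b-\delta b'}\big)\,du.
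\]
If $\delta>\sigma$, then $(\delta+1)(1-\gamma)>1$ and the integral is at most $Ct^{\gamma-\delta(1-\gamma)}$, as required.

If $\delta=\sigma$, then $\gamma=\delta(1-\gamma)$ and the integral is at most $2\log N=2M^\nu$. This is enough when $j,k-j\ge\nu$. Otherwise $\nu=2$ and one of $b,b'$ equals $\alpha<1-\gamma$. The integral is then bounded, which is again enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a) and (c)]
Let $N=|x-y|^d$ and fix a small $\eps>0$. Bridges of length $k$ have mass at most $(CM^{1/\delta})^k/G(s,t)$. Integrating over $t_0>t_1>\dots>t_m=u$ with fixed ends, we have
\begin{equation}\label{chain}
\int\frac{dt_1\cdots dt_{m-1}}{\prod_{i=1}^mG(t_{i-1},t_i)}=t_0^{\gamma-1}u^{-\gamma}\frac{\log^{m-1}(t_0/u)}{(m-1)!}\le t_0^{\gamma-1}\eps^{-m}u^{-\gamma-\eps}.
\end{equation}
Consider a path of length at most $2n$ from $\x$ to $\y$. If it contains a mark below $1/N$, then from one of its ends the first such mark is reached within $n$ steps. Cutting this initial piece at its successive minimal marks produces bridges. There are at most $C^n$ choices for their lengths. By \eqref{chain}, the probability of this case is at most
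\[
(C_\eps M^{1/\delta})^n\int_0^{1/N}u^{-\gamma-\eps}\,du\le(C_\eps M^{1/\delta})^nN^{\gamma-1+\eps}.
\]
Otherwise, cut the path at its most powerful vertex and at the successive minima seen from either end. One of the bridges spans a distance of at least $|x-y|/(2n)$. Bound its control using $1\wedge T\le T^{1/\delta}$, and integrate out the locations in the others. By \eqref{chain}, the probability of this case is at most
\[
(C_\eps M^{1/\delta})^{2n}\frac1N\Big(1+\int_{1/N}^1u^{-2\gamma-2\eps}\,du\Big)\le\Big((C_\eps M^{1/\delta})^nN^{\gamma-1+\eps}\Big)^2.
\]
The term $1$ accounts for paths whose most powerful vertex is an end.

Both bounds tend to zero if $n\log(C_\eps M^{1/\delta})\le(1-\gamma-2\eps)\log N$. For $M=1$ this proves (a). For $\delta=\sigma$ it allows $n=\lfloor\nu\delta(1-\gamma-3\eps)\log N/\log\log N\rfloor$. As $\delta(1-\gamma)=\gamma$, this proves (c).
\end{proof}

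\section{Proof of the upper bounds for the chemical distance}

We now work under Assumption~\ref{A2}. In this section $\G$ is the stationary graph, to which $\x$ and $\y$ are attached afterwards. All degrees are almost surely finite. An irreducible stationary marked random connection model has almost surely at most one infinite component, by Chebunin and Last~\cite[Theorem~12.1]{CL}. Our model is irreducible because $\varphi>0$. We write $\mathcal C$ for the infinite component.

\begin{lemma}\label{reduce}
Let $\G$ be supercritical, and let $\bu_x\in\mathcal C$, $x\in\R^d$, be chosen from $\G$ in a translation covariant way. Then under $\P_{\x,\y}(\,\cdot\mid\x\leftrightarrow\y)$ we have $\dist(\x,\y)\le\dist(\bu_x,\bu_y)+O(1)$ in probability.
\end{lemma}

\begin{proof}
Let $A_x$ be the event that $\x$ has a neighbour in $\mathcal C$. For a large fixed $r$, with probability at least $\frac12$ both $x$ and $y$ are within distance $r$ of $\mathcal C$. Hence $\P_{\x,\y}(\x\leftrightarrow\y)\ge\P_{\x,\y}(A_x\cap A_y)\ge c$.

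Consider the graph without $\y$. On $A_x$ the distance from $\x$ to $\bu_x$ is finite, with a law not depending on $x$. Off $A_x$ the component of $\x$ is finite, and the probability that $\y$ has a neighbour in it tends to zero. The same holds with $\x$ and $\y$ exchanged.
\end{proof}

\subsection{Large components in bounded regions}

Let $R(z,v)=\{(x,t)\colon|x-z|^d\le v,\ t>1/v\}$. Results of the following kind go back to Berger~\cite{Ber02}, who also merges large components by added edges; see~\cite{Moe,JKM} for inhomogeneous models. We give a short proof of the version we need.

\begin{lemma}\label{seed}
Let $\G$ be supercritical and $\delta<\sigma+1$. There is $\pi>0$ such that, for all large $v$, the vertices $\z\in R(z,v)$ whose component inside $R(z,v)$ has at least $\pi v$ vertices have intensity at least $2\pi$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ such that the vertices of $\mathcal C$ with mark above $t_0$ have intensity $\theta>0$. Let $\eps>0$ be small and $K>1/t_0$. For a cube $Q$ of volume $N$, let $\G_Q$ be the graph induced by the vertices within distance $K$ of $Q$ with mark above $K^{-1}\wedge N^{8\eps-1}$. A vertex is \emph{counted} if it is located in $Q$ and has mark above $t_0$. A component is \emph{large} if it has at least $N^{1-\eps}$ counted vertices. We claim that, for large $N$ and uniformly in $K$,
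\begin{equation}\label{two}
\P(\G_Q\text{ has at least two large components})\le CN^{-\eps}.
\end{equation}
We may condition on the number of counted vertices and assume that it lies in $[cN,2N]$. We generate $\G_Q$ from a subgraph by a sequence of additions, stopped after an independent Poisson number $\Pi$ of steps with mean at least $N^{8\eps}$.
\begin{itemize}
\item If $\sigma=1$, then $\delta<2$. Every pair of counted vertices has $\varphi\ge cN^{-\delta}$. We can thus start from a graph with suitably reduced edge probabilities and add independent uniform pairs of counted vertices as edges, with $\E\Pi\ge cN^{2-\delta}$.
\item If $\sigma>1$, then $\delta(1-\gamma)<1$. We add the vertices in $Q\times(N^{8\eps-1},2N^{8\eps-1})$ one at a time, with their edges. Each is adjacent to any given counted vertex with probability at least $cN^{-\delta(1-\gamma)-8\gamma\delta\eps}\ge N^{\eps-1}$.
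\end{itemize}
In both cases, if there are two large components, the next addition merges them with probability at least $cN^{-2\eps}$. Now continue the additions indefinitely. Consider the number of large components plus $N^{\eps-1}$ times the number of counted vertices outside them. This quantity starts at most at $2N^\eps$, never increases, and drops by at least one at each such merger. So the expected number of steps at which there are two large components is at most $CN^{3\eps}$. Since $\max_i\P(\Pi=i)\le CN^{-4\eps}$, we get \eqref{two}.

Let $X_Q$ be the largest number of counted vertices in a component of $\G_Q$. Divide $Q$ into $2^d$ equal cubes $Q_i$, and note that $\G_{Q_i}\subset\G_Q$. Outside the event in \eqref{two} we have $X_Q\ge\sum_iX_{Q_i}-2^dN^{1-\eps}$. By the Cauchy--Schwarz inequality,
\[
\E X_Q/|Q|\ge\E X_{Q_1}/|Q_1|-CN^{-\eps/2}.
\]
Choose $N_0$ so that these errors sum to at most $\theta/4$ over $N=2^{dj}N_0$, $j\ge1$. By uniqueness of $\mathcal C$ we can then choose $K$ so that $\E X_Q\ge3\theta N_0/4$ when $|Q|=N_0$. Hence $\E X_Q\ge\theta N/2$ for all $N=2^{dj}N_0$.

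In expectation, at least $\theta N/4$ counted vertices therefore lie in a component of $\G_Q$ of size at least $\theta N/4$. For large $v$ we can choose such an $N$ of order $v$ with $\G_Q$ contained in $R(z,v)$ for all $z\in Q$. The lemma follows.
\end{proof}

\subsection{The polylogarithmic regime}

Let $\G$ be supercritical and $\sigma<\delta<\sigma+1$. We implement the strategy of Section~\ref{outline}. For an integer $n$ put
\[
h(n)=n^\eta+n^{\eta/2},\qquad n_1=\lceil z_*n\rceil,\qquad n_2=n-n_1,\qquad h_i=h(n_i).
\]
By \eqref{holder}, and since $\sigma z_*^{\eta/2}+(1-z_*)^{\eta/2}>\delta$, there is $c_2>0$ such that, for large $n$,
\begin{equation}\label{gain}
e^{\sigma h_1+h_2}\ge\omega_n^{2\sigma+2}e^{\delta h(n)},\qquad\text{where }\omega_n=\exp(c_2n^{\eta/2}).
\end{equation}
Fix $\zeta\in(z_*^\eta,1)$ and let $v_n=e^{(1+\sigma)\zeta h(n)}$. As $z_*\ge\frac12$, we have $(1+\sigma)\zeta>\delta$.

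Let $D$ be a constant, to be chosen later. A vertex \emph{$n$-spreads} in a region $R$ if it reaches at least $e^{\delta h(n)}$ vertices by paths inside $R$ of length at most $Dn-2$. A vertex $\z$ is \emph{$n$-rich} if it $n$-spreads in $R(z,v_n)$. Let $\pi_n$ be the intensity of $n$-rich vertices. Put $R_n=R(0,\omega_n^2v_{n_1})$, and let $E_n$ be the event that
\begin{itemize}
\item[(i)] there is an $n_1$-rich vertex $\z$ with $|z|^d\le\omega_nv_{n_1}$, and
\item[(ii)] all vertices that $n_1$-spread in $R_n$ are $n$-rich and within graph distance $2Dn$ of each other.
\end{itemize}

\begin{lemma}\label{step}
There are $n_0$ and $C$, not depending on $D$, such that $\P(E_n^c)\le C/\omega_n$ whenever $n\ge n_0$ and $\pi_{n_1},\pi_{n_2}\ge\pi$.
\end{lemma}

\begin{proof}
The numbers of $m$-rich vertices in unit cubes have bounded second moments and are independent at distances above $Cv_m^{1/d}$. Suppose $\pi_m\ge\pi$ and $V\ge v_m$. By Chebyshev's inequality, for every $w\in\R^d$,
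\begin{equation}\label{cheb}
\P\big(\text{fewer than $cV$ of the $m$-rich vertices $\bu$ have }V/2\le|u-w|^d\le V\big)\le Cv_m/V.
\end{equation}
This takes care of (i).

Write $\omega=\omega_n$, $W=\omega^2v_{n_1}$ and $V=e^{\sigma h_1+h_2}\omega^{-2\sigma-1}$. Let $A\ll B$ mean $\log(B/A)\ge cn^\eta$; powers of $\omega$ do not affect this relation. By the choice of $\zeta$, the inequality $h_2\le h_1$ and \eqref{gain},
\[
W\ll e^{(1+\sigma)h_1}\ll v_n,\qquad v_{n_2}\ll V\le e^{(1+\sigma)h_1},\qquad V\ge\omega e^{\delta h(n)}.
\]
If $\z$ $n_1$-spreads in $R_n$, let $A(\z)$ be the set of vertices it reaches. Define $B(\bu)$ likewise for an $n_2$-rich vertex $\bu$. We shall find a set $U$ of at least $e^{\delta h(n)}$ vertices that are $n_2$-rich, such that every $A(\z)$ is joined to every $B(\bu)$, $\bu\in U$, by at most two edges. The resulting paths from $\z$ to $\bu$ have length at most $(Dn_1-2)+2+(Dn_2-2)=Dn-2$. By the comparison of scales above they will lie in $R(z,v_n)$, which gives (ii).

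\emph{The case $\sigma>1$.} Let $s=(\omega^2e^{-h_1})^{1+\sigma}$, so that $W\ll1/s\ll v_n$. Except with probability $e^{-c\omega}$ there is a vertex with location in $\{|x|^d\le\omega/s\}$ and mark in $(s/2,s)$. Let $\bw$ be the one with the smallest mark. Let $U$ be the set of $n_2$-rich vertices with $|u-w|^d\le V$. The sets $A(\z)$ and $B(\bu)$ are determined by the graph on marks above $s$, which is independent of $\bw$. So $U$ is large enough by \eqref{cheb}, except with probability $C/\omega$.

Given that graph, $\bw$ is joined independently to each vertex of $A(\z)$, and of $B(\bu)$ for $\bu\in U$, with probability at least
\[
c(s^{\gamma-1}\omega)^{-\delta}=c\,\omega^\delta e^{-\delta h_1}\qquad\text{and}\qquad c(s^\gamma V)^{-\delta}=c\,\omega^\delta e^{-\delta h_2},
\]
respectively. The probability that one of these sets contains no neighbour of $\bw$ is thus at most $C(W+V)e^{-c\omega}\le C/\omega$.

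\emph{The case $\sigma=1$.} Now $z_*=\frac12$, so $W\ll V$. Let $U$ be the set of $n_2$-rich vertices with $V/2\le|u|^d\le V$, and apply \eqref{cheb}. The sets $A(\z)$ and $B(\bu)$ are determined by the graphs inside the disjoint regions $R_n$ and $\{|x|^d>V/4\}$. Given these graphs, the edges between $A(\z)$ and $B(\bu)$ are present independently with probability at least $cV^{-\delta}\ge c\,\omega e^{-\delta(h_1+h_2)}$. So the probability that some pair of sets is not joined is at most $CWVe^{-c\omega}\le C/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
The lower bound follows from Theorem~\ref{T1}, since $\P_{\x,\y}(\x\leftrightarrow\y)\ge c$. The proof of the upper bound works for every $\alpha\in[0,1-\gamma]$.

On $E_n$, every $n_1$-rich vertex in the unit cube is $n$-rich. Under the hypotheses of Lemma~\ref{step}, the Cauchy--Schwarz inequality therefore gives
\[
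\pi_n\ge\pi_{n_1}-C\omega_n^{-1/2}.
\]
Enlarge $n_0$ so that these errors sum to at most $\pi$ over $n\ge n_0$. We also require, for $n\ge n_0$, that $\omega_n\ge6^d$, that $\pi v_n\ge e^{\delta h(n)}$, and that Lemma~\ref{seed} applies to $v_n$. Choose $m_0$ so that $n_2\ge n_0$ for all $n\ge m_0$. Then choose $D$ so that $Dn-2\ge e^{\delta h(n)}$ for $n_0\le n\le m_0$. In this range Lemma~\ref{seed} gives $\pi_n\ge2\pi$. By induction $\pi_n\ge2\pi-\sum_{m=n_0}^nC\omega_m^{-1/2}\ge\pi$ for all $n\ge n_0$. Hence $\P(E_n^c)\le C/\omega_n$ for all $n\ge m_0$.

Let $m_{i+1}=\lfloor m_i/z_*\rfloor$. This sequence grows geometrically, and $\lceil z_*m_{i+1}\rceil=m_i$. Let $I_0$ be the least $i\ge0$ such that $E_{m_j}$ holds for all $j>i$. Since $\omega_n$ grows faster than any power of $n$,
\begin{equation}\label{moment}
\E\,m_{I_0+1}<\infty.
\end{equation}
Let $\bu_0$ be the $m_{I_0}$-rich vertex closest to the origin. Property (i), and (ii) applied inductively, show that
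\begin{equation}\label{anchor}
\bu_0\text{ is $m_i$-rich and }|u_0|^d\le\omega_{m_{i+1}}v_{m_i}\qquad\text{for all }i\ge I_0.
\end{equation}
In particular $\bu_0\in\mathcal C$. Define $I_x$ and $\bu_x$ in the same way with $x$ as the origin.

Let $i$ be minimal with $v_{m_i}\ge|x-y|^d$. With high probability $I_x,I_y\le i$. By \eqref{anchor}, both $\bu_x$ and $\bu_y$ then $m_i$-spread in the translate of $R_{m_{i+1}}$ by $x$. Hence
\[
\dist(\bu_x,\bu_y)\le2Dm_{i+1}\le C(\log|x-y|)^\Delta,
\]
and Lemma~\ref{reduce} completes the proof.
\end{proof}

\subsection{The age-dependent random connection model}

For this model scale invariance turns the moment bound \eqref{moment} into a logarithmic upper bound.

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Again only the upper bound remains to be shown. Let $\G^{(j)}$ be the subgraph on marks below $2^{-j}$, rescaled by $(x,t)\mapsto(2^{-j/d}x,2^jt)$. This map preserves Lebesgue measure and $\varphi$, so $(\G^{(j)})_{j\ge0}$ is a stationary sequence of copies of $\G$. Let $I^{(j)}_x$ and $\bu^{(j)}_x$ be the objects of the previous proof, constructed in $\G^{(j)}$ at the image of $x$. We regard $\bu_x^{(j)}$ as a vertex of $\G$.

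Put $i=I_x^{(j)}\vee I_x^{(j+1)}$. Passing from the coordinates of $\G^{(j+1)}$ to those of $\G^{(j)}$ doubles volumes and halves marks. By \eqref{anchor}, both $\bu_x^{(j)}$ and $\bu_x^{(j+1)}$ therefore $m_i$-spread in the region $R_{m_{i+1}}$ of $\G^{(j)}$ centred at the image of $x$. Thus
\[
\dist\big(\bu_x^{(j)},\bu_x^{(j+1)}\big)\le Y_j:=2Dm_{i+1}.
\]
The sequence $(Y_j)$ is stationary, and integrable by \eqref{moment}. Its averages converge by the ergodic theorem. For every $j$ the limit depends only on $\G^{(j)}$, so it is constant by Kolmogorov's zero-one law.

With $J=\lceil\log_2|x-y|^d\rceil$ we get $\dist(\bu_x,\bu_x^{(J)})\le CJ$ with high probability, and likewise for $y$. The images of $x$ and $y$ in $\G^{(J)}$ are at distance at most one. As before, $\dist(\bu_x^{(J)},\bu_y^{(J)})\le2Dm_{i+1}$ with $i=I_x^{(J)}\vee I_y^{(J)}$, and this is bounded in probability. Now apply Lemma~\ref{reduce}.
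\end{proof}

At high edge density no restriction on $\delta$ is needed. The proof walks around vacant regions, in the manner of Antal and Pisztora~\cite{AP}.

\begin{prop}\label{dense}
Let $\delta>1$, $\gamma\in[0,1)$, $\alpha=1-\gamma$ and $\varphi=1\wedge\kappa p$. If $\kappa$ is large, then $\P_{\x,\y}(\dist(\x,\y)\le C\log|x-y|)\ge\frac12$ for all large $|x-y|$.
\end{prop}

\begin{proof}
We may assume that $x$ and $y$ lie on the first axis. Tile $\R\times[1,\infty)$ by the squares $2^j([i,i+1]\times[1,2])$, where $i\in\mathbb Z$ and $j\ge0$ is the row. Each square touches at most eight others. Assign to it the cell
\[
\ell2^j\big([i,i+1)\times[0,1)^{d-1}\big)\times\big(2^{-d(j+1)},2^{-dj}\big).
\]
A square is vacant if its cell contains no Poisson point. Squares are vacant independently, with a probability $\eps$ that is small if $\ell$ is large. For $\kappa$ large in terms of $\ell$, vertices in the cells of touching squares are adjacent. Also $\x$ and $\y$ are adjacent to all vertices in the row-zero cells over their locations.

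Join these two row-zero squares by a chain $S$ of $m\le C\log|x-y|$ squares which goes up and then down, using at most two squares per row. Let $U$ be the union of $S$ and the clusters of touching vacant squares that contain a square of $S$. If $|U|\ge2m$, there is a connected set consisting of $S$ and $m$ further vacant squares. This has probability at most $(C\eps)^m$. The probability that one of the clusters contains a square of row zero is at most $\sum_{j\ge0}2\cdot8^j\eps^{j+1}$.

If neither event occurs, follow $S$ and pass each cluster along its outer boundary, which is covered by occupied squares. This joins the ends of $S$ through occupied squares in or touching $U$. There are at most $18m$ of these.
\end{proof}

\subsection{The boundary case}

Let $\gamma=\frac{\delta}{\delta+1}$, so that $\gamma=\delta(1-\gamma)$. Call $u^{-\gamma}$ the \emph{weight} of a vertex with mark $u$. Each dyadic range of marks now contributes equally to the weight reached in $\nu$ steps. This gains a logarithmic factor, as in non-spatial networks with $\tau=3$, see~\cite{DMM17}.

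\begin{lemma}\label{crit}
Fix $k\ge2$. There is $c>0$ such that the following holds for small $t$, with $L=\log(1/t)$. If $\x=(x,t)$ and $\y=(y,s)$ satisfy $s\le t$ and $s^\gamma t^{1-\gamma}|x-y|^d\le L^{(k-2)/\delta}$, then
\[
\P_{\x,\y}\big(\dist(\x,\y)>\nu k+2\big)\le e^{-cL^2}.
\]
\end{lemma}

\begin{proof}
Fix disjoint intervals $J_1,\dots,J_{k+1}\subset(\frac12,1)$. The \emph{territory} of a vertex $(z,u)$ is the ball of radius $u^{-1/d}$ around $z$. We construct generations $0,\dots,k$, starting from $\{\x\}$. The vertices of generation $i$ will have marks in $H_i=[t^{4^{-i}},t^{4^{-i}/2}]$ and disjoint territories inside that of $\x$. In particular, there are at most $1/t$ of them.

Let $\z=(z,u)$ belong to generation $i-1$. There are at least $cL$ powers of two $w$ with $(w,2w)\subset H_i$, and they satisfy $w/u\ge t^{-c}$. The annuli
\[
\big\{z'\colon u^{-\gamma}(2w)^{\gamma-1}<|z'-z|^d\le u^{-\gamma}w^{\gamma-1}\big\}
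\]
are disjoint and lie in the territory of $\z$. Each contains at least $c(w/u)^\gamma$ disjoint balls of radius $2w^{-1/d}$. Such a ball is \emph{successful} if the concentric ball of half the radius contains a vertex $\z'$ with mark in $(w,2w)$ such that
\begin{itemize}
\item for $\nu=1$, the vertex $\z'$ is adjacent to $\z$;
\item for $\nu=2$, the vertices $\z'$ and $\z$ have a common neighbour in the ball, with mark in $J_i$.
\end{itemize}
A ball is successful with probability at least $c$. For $\nu=1$ this holds because $p(\z,\z')\ge c$. For $\nu=2$, the number of common neighbours within distance $w^{-\gamma/d}$ of $z'$ is Poisson with mean at least $cw^{-\gamma}w^{\delta(1-\gamma)}=c$. Given the earlier generations, the balls are successful independently.

From each successful ball we put one such $\z'$ into generation $i$. Its territory lies in that ball. By Chernoff's bound and a union bound, a fixed proportion of the balls in every annulus is successful, except with probability $\exp(-t^{-c})$. The children of $\z$ then have total weight at least $cLu^{-\gamma}$. So generation $k$ has total weight at least $cL^kt^{-\gamma}$, and it lies within $\nu k$ steps of $\x$.

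Consider the vertices with mark in $J_{k+1}$ that lie in the territory of a vertex of generation $k$ and are adjacent to it. They form a Poisson process of total intensity at least $cL^kt^{-\gamma}$. Let $r=L^{(k-2)/\delta}s^{-\gamma}t^{\gamma-1}$, which is at least $1/t$. Each of these vertices is within distance $2r^{1/d}$ of $y$, and so is adjacent to $\y$ with probability at least $c(s^\gamma r)^{-\delta}=cL^{2-k}t^\gamma$. The probability that none of them is adjacent to $\y$ is at most $e^{-cL^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a large $k$ and put $b=(k-2-2\delta)/\gamma$, so that $2+b(1-\gamma)=(k-2)/\delta$. Starting from a small $t_0$, define $L_n=\log(1/t_n)$, $t_{n+1}=t_nL_n^{-b}$ and
\[
Q_n(x)=\{z\colon|z-x|^d\le L_n/t_n\}\times(t_n/2,t_n).
\]
This set contains no vertex with probability $e^{-cL_n}$. For $(z,t)\in Q_n(x)$ and $(z',s)\in Q_{n+1}(x)$ we have
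\[
s^\gamma t^{1-\gamma}|z-z'|^d\le CL_n^{1+b(1-\gamma)}\le L_n^{(k-2)/\delta}.
\]
By Lemma~\ref{crit} and Mecke's equation, the expected number of such pairs of vertices at graph distance more than $\nu k+2$ is at most $CL_n^2e^{-cL_n^2}$. Both bounds are summable, as $L_n\ge n$. So almost surely there is a least index $I_x$ from which on every $Q_n(x)$ contains a vertex and there is no such pair. In particular $\G$ is supercritical. Let $\bu_x\in\mathcal C$ be the most powerful vertex in $Q_{I_x}(x)$.

Let $N=|x-y|^d$ and let $n$ be minimal with $t_n\le1/N$. Since $L_{j+1}=L_j+b\log L_j$, we have $n=(1+o(1))\log N/(b\log\log N)$. Lemma~\ref{crit} applies in the same way to pairs from $Q_n(x)\times Q_n(y)$. Hence, with high probability,
\[
\dist(\bu_x,\bu_y)\le(2n+1)(\nu k+2)=\Big(\frac{2\gamma(\nu k+2)}{k-2-2\delta}+o(1)\Big)\frac{\log N}{\log\log N}.
\]
Apply Lemma~\ref{reduce} and let $k\to\infty$. The matching lower bound is Theorem~\ref{T1}(c).
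\end{proof}

\end{document}
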